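\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Lifting of separable algebras]{Lifting of separable algebras and Ingraham's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{remark}
\newtheorem{exe}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\newcommand{\p}{\noindent{\bf Proof. }}
\newcommand{\cua}{\hfill$\blacksquare$\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}
\newcommand{\f}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\bar A}
\DeclareMathOperator{\Spec}{Spec}
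\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\begin{abstract}
We prove Ingraham's conjecture that the Wedderburn principal theorem holds for the module-finite algebras over a commutative ring exactly when idempotents lift modulo the Jacobson radical in all of them. Malcev's conjugacy theorem is shown to hold over the same rings.
\end{abstract}
\maketitle

\section{Introduction}

The principal theorem of J.~H.~M.~Wedderburn \cite{Wed} says that a finite dimensional algebra which is separable modulo its radical is the sum of the radical and a separable subalgebra. A.~Malcev \cite{Ma} showed that this subalgebra is unique up to conjugation. Later G.~Azumaya \cite{Az} introduced Hensel local rings and extended both theorems to module-finite algebras over them. The study of arbitrary commutative base rings was begun by E.~C.~Ingraham in \cite{I1}. If $A$ is a module-finite algebra over a commutative ring $R$, with Jacobson radical $J(A)$, then an \emph{inertial subalgebra} of $A$ is a separable $R$-subalgebra $S$ such that $A=S+J(A)$. The ring $R$ is an \emph{inertial coefficient ring} if such an $S$ exists whenever $A/J(A)$ is separable over $R$.

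The basic problem of the theory is to determine the inertial coefficient rings. W.~C.~Brown and Ingraham \cite{BI} solved it for rings with finitely many maximal ideals, where one obtains precisely the finite products of Hensel local rings. Other classes of rings, including Noetherian Hilbert rings, and variants in which $J(A)$ is replaced by a smaller radical, were treated by Ingraham \cite{I2} and J.~A.~Wehlen \cite{W1}, \cite{W2}. As to uniqueness, N.~S.~Ford \cite{Fo} constructed algebras with non-isomorphic inertial subalgebras. On the other hand, L.~L.~Deneen \cite{De} proved a strong form of Malcev's theorem over \emph{Noetherian} inertial coefficient rings.

One says that $R$ has the \emph{idempotent lifting property} if, for every module-finite $R$-algebra $A$, each idempotent of $A/J(A)$ is the image of an idempotent of $A$. Ingraham conjectured that the inertial coefficient rings are exactly the rings with this property (see \cite{K}). In 1976 E.~E.~Kirkman \cite{K} proved that the property is necessary. As far as we know, its sufficiency has remained open, even for Noetherian rings.

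In this article we prove the conjecture for all commutative rings (Theorem~\ref{main}). We also show that $R$ is an inertial coefficient ring if and only if every integral domain which is module-finite over $R$ has a connected maximal spectrum, and we remove the Noetherian hypothesis from Deneen's theorem (Theorem~\ref{malcev}). As an application, every commutative algebra of finite type over a Noetherian inertial coefficient ring is again an inertial coefficient ring (Theorem~\ref{poly}). Existence and conjugacy both come from a lifting theorem (Theorem~\ref{lift}) in which $R$ is arbitrary and $A$ is subject to no finiteness condition.

Two difficulties appear which are absent in the local case. First, $A/J(A)$ need not be a quotient of a separable algebra which is projective over $R$, as one sees from $R=\Z$ and $A=\mathbb F_4$. Second, $J(A)$ need not be nil modulo $J(R)A$, as one sees from $R=\Z_p[X]$ and $A=R/(X)$, where $\Z_p$ is the ring of $p$-adic integers. We write $A/J(A)$ as a quotient of an Azumaya algebra $B$ over an \'etale $R$-algebra, by means of a theorem of R.~Strano \cite{St}. The algebra $B$ need not be module-finite, so we replace it by a module-finite subalgebra $F$, which need not be flat or separable. Lifting one idempotent gives an $F$-$A$-bimodule. The main point is that this bimodule is automatically a $B$-module, and is free of rank one over $A$.

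The passage from homomorphisms to projective bimodules is a familiar device for separable algebras which are projective over the base. The use of Zariski's Main Theorem to produce $F$ is modelled on the commutative theory of Hensel pairs, as in \cite[Chapter~XI]{Ra}.

Section~\ref{prelim} collects the known facts that we need, and Section~\ref{ilp} gives several forms of the idempotent lifting property. The lifting theorem is proved in Section~\ref{lifting} and the conjecture in Section~\ref{inertial}. The applications are in Section~\ref{appl}.

Rings are associative and unital, and subalgebras and homomorphisms respect the identity. The letter $R$ always stands for a commutative ring, and algebras and undecorated tensor products are over $R$ unless another base is indicated. An algebra is \emph{finite} if it is finitely generated as a module, and \emph{of finite type} if it is finitely generated as an algebra. Ideals are two-sided, domains are commutative, and $R$ acts centrally on all bimodules. We write $\Alg_R(B,A)$ for the set of algebra homomorphisms $B\to A$, and $\Max(R)$ for the space of maximal ideals of $R$ with the Zariski topology.

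\section{Preliminaries}\label{prelim}

Nothing in this section is new. Proofs are included when they are short.

\subsection{Separable algebras}

An algebra $B$ is \emph{separable} if there is an element $\sum_i u_i\ot v_i$ of $B\ot B$ such that
\begin{equation}\label{sep}
\sum_i u_iv_i=1\quad\text{and}\quad \sum_i xu_i\ot v_i=\sum_i u_i\ot v_ix\quad\text{for all }x\in B.
\end{equation}
An \emph{Azumaya} algebra over a commutative ring $E$ is a separable $E$-algebra with center $E$. It is a finitely generated projective $E$-module, of which $E$ is a direct summand. Homomorphic images of separable algebras are separable. An algebra is separable if and only if it is Azumaya over its center and its center is separable over $R$. For all this see \cite[Chapter~II]{DI}. If $Z$ is commutative and separable, then the kernel of the multiplication $Z\ot Z\to Z$ is generated by an idempotent, so that $\Omega_{Z/R}=0$.

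\begin{lema}\label{conj}
Let $B$ be a separable algebra, $A$ an algebra and $N\subseteq J(A)$ an ideal. If $\psi,\psi'\in\Alg_R(B,A)$ agree modulo $N$, then there is $u\in 1+N$ with $\psi'(x)=u\psi(x)u^{-1}$ for all $x\in B$.
\end{lema}
\p Put $u=\sum_i\psi'(u_i)\psi(v_i)$. By \eqref{sep} we have $u\in1+N$ and $\psi'(x)u=u\psi(x)$. \cua

\subsection{Finite algebras}

\begin{lema}\label{fin}
Let $A$ be a finite algebra and $S$ a subalgebra of $A$.
\begin{itemize}
\item[(i)] If $S$ is of finite type, then $S$ is finite.
\item[(ii)] $S\cap J(A)\subseteq J(S)$.
\item[(iii)] If $N\subseteq J(A)$ is an ideal and $F$ is a finite algebra, then the kernel of $F\ot A\to F\ot (A/N)$ lies in $J(F\ot A)$. In particular, $J(R)F\subseteq J(F)$.
\item[(iv)] If $A$ is separable and $A=S+J(A)$, then $S=A$.
\end{itemize}
\end{lema}
\p (i) Choose generators $a_1,\dots,a_m$ of the $R$-module $A$ which include $1$ and a set of algebra generators of $S$. Write $a_ia_j=\sum_l r_{ijl}a_l$, and let $R_0$ be the subring of $R$ generated by the $r_{ijl}$. Then $\sum_iR_0a_i$ is a ring and a Noetherian $R_0$-module. Hence the $R_0$-span of all monomials in the generators of $S$ is spanned by finitely many of them, and these span $S$ over $R$.

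(ii) Let $u\in 1+(S\cap J(A))$. The element $u^{-1}$ of $A$ is integral over $R$, so $u^{-1}\in R[u]\subseteq S$.

(iii) The kernel is generated by $1\ot N$. A simple right $F\ot A$-module $M$ is finitely generated over $A$, so $MN\neq M$ by Nakayama's lemma. Since $MN$ is an $F\ot A$-submodule, it is zero.

(iv) For $\fm\in\Max(R)$ the algebra $A/\fm A$ is separable over the field $R/\fm$, hence semisimple. Thus $J(A)\subseteq\fm A$. The finitely generated $R$-module $M=A/S$ therefore satisfies $M=\fm M$ for all $\fm$, and so $M=0$. \cua

\begin{teo}[Sanders \cite{Sa}]\label{sanders}
Every separable subalgebra of a finite algebra is finite.
\end{teo}

\subsection{Hensel pairs and \'etale algebras}

Let $\fa$ be an ideal of $R$. Then $(R,\fa)$ is a \emph{Hensel pair} if $\fa\subseteq J(R)$ and idempotents lift from $D/\fa D$ to $D$ for every commutative finite algebra $D$. Equivalent definitions are given in \cite[Tag 09XI]{SP}. We shall use the following facts \cite[Tags 09XK, 0DYD, 0A02]{SP}.

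\begin{itemize}
\item[(H1)] If $(R,\fa)$ is a Hensel pair and $D$ is a commutative finite algebra, then $(D,\fa D)$ is a Hensel pair.
\item[(H2)] For ideals $\fb\subseteq\fa$, the pair $(R,\fa)$ is Hensel if and only if both $(R,\fb)$ and $(R/\fb,\fa/\fb)$ are Hensel.
\item[(H3)] Any pair $(R,\fa)$ has a Henselization. This is a Hensel pair $(R^h,\fa R^h)$ in which $R^h$ is a filtered colimit of \'etale $R$-algebras $E$ such that $R/\fa\to E/\fa E$ is an isomorphism.
\end{itemize}

\begin{teo}[Strano \cite{St}]\label{strano}
If $(R,\fa)$ is a Hensel pair, then every Azumaya $R/\fa$-algebra is isomorphic to $B/\fa B$ for some Azumaya $R$-algebra $B$.
\end{teo}

Theorem~\ref{strano} also follows from \cite[Theorem~2.1.6]{BC} applied to ${\rm PGL}_n$, after one reduces to constant rank by lifting idempotents.

\'Etale algebras are commutative, flat, separable, quasi-finite and of finite type. For them Zariski's Main Theorem \cite[Tag 00QB]{SP} takes the following form.

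\begin{teo}\label{zmt}
Let $E$ be an \'etale algebra. There are a finite subalgebra $C\subseteq E$ and elements $w_1,\dots,w_r\in C$ such that $\sum_jw_jE=E$ and $C[1/w_j]=E[1/w_j]$ for all $j$.
\end{teo}

\section{On the idempotent lifting property}\label{ilp}

We first express the lifting of one idempotent in terms of prime ideals. Criteria of this kind are known (compare \cite{TS}).

Let $D$ be a commutative ring and $a\in D$. We call $\fq\in\Spec(D)$ \emph{mixed} (for $a$) if
$$\fq+aD\neq D\quad\text{and}\quad \fq+(1-a)D\neq D.$$

\begin{lema}\label{mixed}
Suppose that $n=a^2-a$ lies in $J(D)$. There is an idempotent $e\in D$ with $e-a\in nD$ if and only if $D$ has no mixed prime.
\end{lema}
\p Suppose that $e$ exists, and let $\fq$ be a prime. If $e\in\fq$, then $a\in\fq+nD$, whence $\fq+(1-a)D=D$. Otherwise $1-e\in\fq$, and in the same way $\fq+aD=D$.

Conversely, any prime disjoint from the multiplicative set $(1+aD)(1+(1-a)D)$ is mixed. So if there is no mixed prime, then $st=0$ for some $s\in1+aD$ and $t\in1+(1-a)D$. In the ring
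$$D/nD\cong D/aD\times D/(1-a)D$$
the image of $a$ is $(0,1)$, and $st=0$ forces the images of $s$ and $t$ to be $(1,0)$ and $(0,1)$. Thus $s+t\in1+nD$ is a unit, and $e=t(s+t)^{-1}$ is an idempotent with $e-a\in nD$. \cua

\begin{prop}\label{criteria}
The following are equivalent.
\begin{itemize}
\item[(i)] $R$ has the idempotent lifting property.
\item[(ii)] Idempotents lift from $A/N$ to $A$ for every finite algebra $A$ and every ideal $N\subseteq J(A)$.
\item[(iii)] $(R/\fp,J(R/\fp))$ is a Hensel pair for every $\fp\in\Spec(R)$.
\item[(iv)] $\Max(D)$ is connected for every finite algebra $D$ which is a domain.
\end{itemize}
If they hold, then $(D,J(D))$ is a Hensel pair for every commutative finite algebra $D$.
\end{prop}
\p Clearly (ii) implies (i). Let $D$ be a commutative finite algebra. A finite $D$-algebra $D'$ is finite over $R$, and $J(D)D'\subseteq J(D')$ by Lemma~\ref{fin}(iii). So (ii) implies the last assertion, and in particular (iii).

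Assume (i), and let $D$ be a finite domain with $\Max(D)$ disconnected. Then there are proper ideals $\fa_0,\fa_1$ of $D$ such that each maximal ideal contains exactly one of them. Hence $\fa_0+\fa_1=D$, and we may choose $a\in\fa_0$ with $1-a\in\fa_1$. The image of $a$ in $D/J(D)$ is an idempotent different from $0$ and $1$, and it cannot be lifted to the domain $D$. This proves that (i) implies (iv).

It remains to show that if (ii) fails, then so do (iii) and (iv). Let $a\in A$ represent an idempotent of $A/N$ which does not lift, and put $n=a^2-a$. The algebra $R[a]$ is finite, $nR[a]\subseteq N$, and $n\in J(R[a])$ by Lemma~\ref{fin}(ii). By Lemma~\ref{mixed}, $R[a]$ has a mixed prime. The union of a chain of mixed primes is a mixed prime, so there is a maximal one, say $\fq$. Put $D=R[a]/\fq$, and keep the letters $a$, $n$ for their images in $D$. Then $D$ is a finite domain, $n\in J(D)$, and $0$ is the only mixed prime of $D$.

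In particular $a$ and $1-a$ are non-units. Every maximal ideal of $D$ contains exactly one of them. Thus $\Max(D)$ is disconnected, and (iv) fails.

Let $R_0=R/\fp$ be the image of $R$ in $D$ and put $\fa=R_0\cap nD$. Since $a\neq0,1$, we have $n\ne0$. As the domain $D$ is integral over $R_0$, it follows that $\fa\neq0$. Hence $D/\fa D$ has no mixed prime, and by Lemma~\ref{mixed} it contains an idempotent congruent to $a$ modulo $n$. Moreover, $\fa\subseteq J(R_0)$ by Lemma~\ref{fin}(ii). If (iii) held, then $(D,\fa D)$ would be a Hensel pair by (H2) and (H1), and we would obtain an idempotent $e\in D$ with $e-a\in nD+\fa D=nD$. This contradicts Lemma~\ref{mixed}, because $0$ is mixed. \cua

\section{Algebras of \'etale type and the map $\Alg_R(B,A)\to\Alg_R(B,A/N)$}\label{lifting}

In this section the commutative ring $R$ is arbitrary.

\subsection{Algebras of \'etale type}

\begin{defi}
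An algebra $B$ is of \'etale type if its center $E$ is an \'etale $R$-algebra and $B$ is an Azumaya $E$-algebra.
\end{defi}

Such an algebra is flat, separable and of finite type over $R$.

\begin{prop}\label{cover}
Every separable algebra $S$ of finite type is a homomorphic image of an algebra of \'etale type.
\end{prop}
\p The center $Z$ of $S$ is separable, and $S$ is Azumaya over $Z$. We first check, by the Artin--Tate argument, that $Z$ is of finite type. Take generators $s_1,\dots,s_m$ of the $Z$-module $S$ which include $1$ and a set of $R$-algebra generators of $S$. Write $s_is_j=\sum_l z_{ijl}s_l$ with $z_{ijl}\in Z$, and let $\lambda\colon S\to Z$ be a $Z$-linear retraction. Let $Z_0$ be the subalgebra generated by the $z_{ijl}$ and the $\lambda(s_i)$. Then $S=\sum_iZ_0s_i$, and so $Z=\lambda(S)=Z_0$.

Write $Z=R[X_1,\dots,X_k]/I$. Since $\Omega_{Z/R}=0$, the map $I\to Z^k$ given by the partial derivatives is surjective. Choose $f_1,\dots,f_k\in I$ with $\partial f_i/\partial X_j\equiv\delta_{ij}$ modulo $I$, and set $\Delta=\det(\partial f_i/\partial X_j)$. The algebra
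$$E_0=\big(R[X_1,\dots,X_k]/(f_1,\dots,f_k)\big)[1/\Delta]$$
is \'etale by the Jacobian criterion. As $\Delta\equiv1$ modulo $I$, we have $Z=E_0/\fa$ for an ideal $\fa$ of $E_0$.

Let $E_0^h$ be the Henselization of $E_0$ along $\fa$. By Theorem~\ref{strano} there is an Azumaya $E_0^h$-algebra $B^h$ with $B^h/\fa B^h\cong S$. An Azumaya algebra over a filtered colimit of commutative rings is defined over one of them. So (H3) gives an \'etale $E_0$-algebra $E$ with $E/\fa E=Z$, and an Azumaya $E$-algebra $B$ with $B^h\cong B\ot_EE_0^h$. Then $B$ is of \'etale type over $R$, and $B/\fa B\cong B\ot_E Z\cong S$. \cua

The next lemma provides a finite subalgebra which approximates $B$.

\begin{lema}\label{model}
Let $B$ be an algebra of \'etale type with center $E$. There are a finite subalgebra $F\subseteq B$ and elements $w_1,\dots,w_r\in F\cap E$ such that $\sum_jw_jE=E$ and $F[1/w_j]=B[1/w_j]$ for all $j$.
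\end{lema}
\p Take $C$ and $w_1,\dots,w_r$ as in Theorem~\ref{zmt}, and let $\fw=\sum_jw_jC$. Each element of $E/C$ is annihilated by a power of $\fw$. Let $b_1,\dots,b_m$ generate the $E$-module $B$, and write $b_ib_j=\sum_lc_{ijl}b_l$ with $c_{ijl}\in E$. Choose $k$ such that $\fw^kc_{ijl}\subseteq C$ for all $i,j,l$, and put
$$F=C+\sum_i\fw^kb_i.$$
For $w,w'\in\fw^k$ we have $(wb_i)(w'b_j)=\sum_lw(w'c_{ijl})b_l\in F$, so $F$ is a subalgebra. It is finitely generated as a $C$-module, hence finite. Finally, $F[1/w_j]$ contains $C[1/w_j]=E[1/w_j]$ and all the $b_i$, so it equals $B[1/w_j]$. \cua

\subsection{The map $\Alg_R(B,A)\to\Alg_R(B,A/N)$}

\begin{defi}
An ideal $N$ of an algebra $A$ is stably lifting (over $R$) if $N\subseteq J(A)$ and idempotents lift from $F\ot(A/N)$ to $F\ot A$ for every finite algebra $F$.
\end{defi}

The algebra $A$ is not assumed to be finite, or even of finite type.

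\begin{teo}\label{lift}
Let $N$ be a stably lifting ideal of an algebra $A$, and let $B$ be an algebra of \'etale type. Then the map $\Alg_R(B,A)\to\Alg_R(B,A/N)$ is surjective, and its fibers are the orbits of the group $1+N$ acting by conjugation.
\end{teo}
\p The description of the fibers follows from Lemma~\ref{conj}. To prove surjectivity, put $\Ab=A/N$ and fix $\f\in\Alg_R(B,\Ab)$. We regard $\Ab$ as a $B$-$A$-bimodule through $\f$. Let $E$, $F$ and $w_1,\dots,w_r$ be as in Lemma~\ref{model}.

We call a left $F$-module \emph{torsion} if each of its elements is annihilated by a power of every $w_j$. For an $F$-$A$-bimodule $M$ consider the natural bimodule map
$$\theta_M\colon M\to B\ot_FM,\qquad m\mapsto1\ot m.$$
It becomes bijective when any one of the $w_j$ is inverted. Therefore
\begin{equation}\label{torsion}
\ker\theta_M\ \text{ and }\ \operatorname{coker}\theta_M\ \text{ are torsion.}
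\end{equation}
For $M=F\ot A$ and $M=F\ot\Ab$ the target of $\theta_M$ is $B\ot A$ and $B\ot\Ab$, respectively.

\begin{claim}\label{split}
The $F$-$A$-bimodule map $\mu\colon F\ot\Ab\to\Ab$, $x\ot a\mapsto\f(x)a$, has a bimodule section $\sigma$.
\end{claim}

Write $\theta=\theta_{F\ot\Ab}$. Then $\mu=\mu_B\theta$, where $\mu_B\colon B\ot\Ab\to\Ab$ is given by the same formula as $\mu$. Take $\sum_iu_i\ot v_i\in B\ot B$ as in \eqref{sep} and put $\xi=\sum_iu_i\ot\f(v_i)\in B\ot\Ab$. Then
$$\mu_B(\xi)=1\quad\text{and}\quad x\xi=\xi\f(x)\ \text{ for all }x\in B.$$
By \eqref{torsion} there are $n\geq1$ and $\eta_1,\dots,\eta_r\in F\ot\Ab$ with $\theta(\eta_j)=w_j^n\xi$. Since $w_j$ is central in $B$, the element $x\eta_j-\eta_j\f(x)$ lies in $\ker\theta$ for each $x\in F$. It depends $R$-linearly on $x$, and $F$ is finite. So by \eqref{torsion} a single power of $w_j$ annihilates it for all $x\in F$. After multiplying the $\eta_j$ by powers of the $w_j$ and increasing $n$, we may thus assume that
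$$\mu(\eta_j)=\f(w_j^n)\quad\text{and}\quad x\eta_j=\eta_j\f(x)\ \text{ for all }x\in F.$$
Choose $z_j\in E$ with $\sum_jw_j^nz_j=1$, and set $\eta=\sum_j\eta_j\f(z_j)$. Then $\mu(\eta)=1$. Also $x\eta=\eta\f(x)$ for $x\in F$, because the $z_j$ are central in $B$. Hence $\sigma(a)=\eta a$ is a bimodule section of $\mu$, and the claim is proved.

\medskip

The bimodule $F\ot A$ is free of rank one over $F\ot A^{\rm op}$. Its endomorphism ring is $F^{\rm op}\ot A$, with $f\ot a$ acting by $x\ot y\mapsto xf\ot ay$. Likewise the endomorphism ring of $F\ot\Ab$ is $F^{\rm op}\ot\Ab$. Since $N$ is stably lifting, the idempotent endomorphism $\sigma\mu$ of $F\ot\Ab$ is induced by an idempotent endomorphism of $F\ot A$. Let $P$ be the image of the latter.

The bimodule $P$ is a direct summand of $F\ot A$. So it is projective over $F\ot A^{\rm op}$ and finitely generated as a right $A$-module. Furthermore, $P/PN$ is identified with the image of $\sigma\mu$, which $\mu$ maps isomorphically onto $\Ab$. In other words, the composite
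\begin{equation}\label{pi}
\pi\colon P\subseteq F\ot A\longrightarrow F\ot\Ab\stackrel{\mu}{\longrightarrow}\Ab
\end{equation}
is surjective with kernel $PN$.

\begin{claim}\label{extends}
The map $\theta_P\colon P\to B\ot_FP$ is bijective.
\end{claim}

Indeed, $\sum_jw_jP$ is a right $A$-submodule of $P$, and its image under $\pi$ is $\sum_j\f(w_j)\Ab=\Ab$. As $N\subseteq J(A)$, Nakayama's lemma gives $\sum_jw_jP=P$. Thus the bimodule map
$$P^r\to P,\qquad (p_1,\dots,p_r)\mapsto\sum_jw_jp_j,$$
is surjective, and it splits because $P$ is a projective bimodule. So there are bimodule endomorphisms $s_1,\dots,s_r$ of $P$ with $\sum_jw_js_j={\rm id}_P$.

Let $L$ be the kernel or the cokernel of $\theta_P$. By naturality the $s_j$ induce endomorphisms of $L$. These are $F$-linear, so they commute with all the $w_l$. Since the $w_j$ are central in $B$, the equality $\sum_jw_js_j={\rm id}$ holds on $B\ot_FP$ as well as on $P$, and hence on $L$. Raising it to the $n$-th power, we express ${\rm id}_L$ as a sum of maps
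$$s_{j_1}\cdots s_{j_n}\,w_{j_1}\cdots w_{j_n}.$$
By \eqref{torsion}, any given element of $L$ is annihilated by all of these maps when $n$ is large. Therefore $L=0$, as claimed.

\medskip

We use Claim~\ref{extends} to identify $P$ with $B\ot_FP$, which is a direct summand of the $B$-$A$-bimodule $B\ot A$. Then $\pi$ becomes the restriction of the map $B\ot A\to\Ab$, $b\ot a\mapsto\f(b)(a+N)$, and so $\pi$ is $B$-linear. Moreover, $P$ is a flat right $A$-module, because $B$ is flat over $R$. Choose $p\in P$ with $\pi(p)=1$.

\begin{claim}\label{free}
$P$ is a free right $A$-module with basis $p$.
\end{claim}

By \eqref{pi} we have $P=pA+PN$, so $P=pA$ by Nakayama's lemma. Let $K=\{a\in A\mid pa=0\}$. Applying $\pi$ we see that $K\subseteq N$. Since $A/K\cong P$ is flat, $K\cap I=KI$ for every left ideal $I$ of $A$ (see \cite[(4.14)]{La}). For $x\in K$ we take $I=Ax$ and obtain $x=yx$ with $y\in K\subseteq J(A)$. Hence $x=0$, which proves the claim.

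\medskip

By Claim~\ref{free} we may define an $R$-linear map $\psi\colon B\to A$ by $bp=p\psi(b)$. We have $\psi(1)=1$ and
$$p\psi(bb')=b(b'p)=bp\psi(b')=p\psi(b)\psi(b'),$$
so that $\psi\in\Alg_R(B,A)$. Applying $\pi$ to $bp=p\psi(b)$ gives $\f(b)=\psi(b)+N$. Thus $\psi$ lifts $\f$. \cua

This yields a form of the principal theorem for arbitrary algebras.

\begin{cor}\label{wedd}
Let $N$ be a stably lifting ideal of an algebra $A$. Every separable subalgebra of finite type of $A/N$ is the image of a separable subalgebra of finite type of $A$. In particular, if $A/N$ is separable and of finite type, then $A=S+N$ for a separable subalgebra $S$.
\end{cor}
\p By Proposition~\ref{cover} the given subalgebra is the image of a homomorphism $\f\colon B\to A/N$ with $B$ of \'etale type. Lift $\f$ to $\psi\colon B\to A$ and take $\psi(B)$. \cua

\begin{exe}
A locally nilpotent ideal $N$ of any algebra $A$ is stably lifting, because it generates a nil ideal in each $F\ot A$.

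Next let $(R,\fa)$ be any Hensel pair and $A$ a finite algebra. Then $\fa A$ is stably lifting. Indeed, $\fa A\subseteq J(A)$ by Lemma~\ref{fin}(iii). Let $G=F\ot A$ with $F$ finite, let $a\in G$ satisfy $n=a^2-a\in\fa G$, and put $D=R[a]$. The determinant trick, applied to multiplication by $n$ on $G$, shows that $n$ is nilpotent modulo $\fa D$. So $D/\fa D$ has an idempotent congruent to $a$ modulo $n$. It lifts to an idempotent $e\in D$, and $e-a\in nD+\fa D\subseteq\fa G$. By Theorem~\ref{sanders} and Corollary~\ref{wedd}, every separable subalgebra of $A/\fa A$ lifts to $A$, with no condition on $R/\fa$.
\end{exe}

\section{Existence and conjugacy of inertial subalgebras}\label{inertial}

\begin{lema}\label{stably}
If $R$ has the idempotent lifting property and $A$ is a finite algebra, then every ideal $N\subseteq J(A)$ is stably lifting.
\end{lema}
\p If $F$ is finite, then so is $F\ot A$. Now apply Lemma~\ref{fin}(iii) and Proposition~\ref{criteria}(ii). \cua

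\begin{teo}\label{malcev}
Suppose that $R$ has the idempotent lifting property. Let $A$ be a finite algebra and $N\subseteq J(A)$ an ideal.
\begin{itemize}
\item[(i)] Every separable subalgebra of $A/N$ is the image of a separable subalgebra of $A$.
\item[(ii)] Let $S$ and $T$ be subalgebras of $A$, with $T$ separable and $T\subseteq S+N$. Then $uTu^{-1}\subseteq S$ for some $u\in1+N$.
\item[(iii)] Let $S$ and $T$ be separable subalgebras of $A$ with $S+N=T+N$. Then $uTu^{-1}=S$ for some $u\in1+N$.
\end{itemize}
Thus reduction modulo $N$ is a bijection from the set of $(1+N)$-conjugacy classes of separable subalgebras of $A$ onto the set of separable subalgebras of $A/N$.
\end{teo}
\p By Theorem~\ref{sanders} all the separable subalgebras involved are finite. So (i) follows from Lemma~\ref{stably} and Corollary~\ref{wedd}.

(ii) Choose finitely many elements of $S$ which are congruent modulo $N$ to a set of generators of $T$. By Lemma~\ref{fin}(i) they generate a finite subalgebra $S_0$, and $T\subseteq S_0+N$. The ideal $N_0=S_0\cap N$ lies in $J(S_0)$ by Lemma~\ref{fin}(ii), so it is stably lifting by Lemma~\ref{stably}.

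By Proposition~\ref{cover} there is a homomorphism $\psi\colon B\to A$ with image $T$ and with $B$ of \'etale type. Its reduction modulo $N$ takes values in $(S_0+N)/N\cong S_0/N_0$, and so it lifts to some $\psi'\colon B\to S_0$ by Theorem~\ref{lift}. As maps into $A$, the homomorphisms $\psi$ and $\psi'$ agree modulo $N$. Lemma~\ref{conj} now gives $u\in1+N$ with $uTu^{-1}=\psi'(B)\subseteq S$.

(iii) Take $u$ as in (ii) and put $T'=uTu^{-1}\subseteq S$. Since $T'+N=T+N=S+N$, we have $S=T'+(S\cap N)$. Parts (ii) and (iv) of Lemma~\ref{fin} give $T'=S$. \cua

For a Noetherian inertial coefficient ring, with $N=J(A)$ and $S+N=A$, the existence of a unit conjugating $T$ into $S$ is the theorem of Deneen \cite{De}.

We can now prove Ingraham's conjecture. The implication (i)$\Rightarrow$(ii) below is due to Kirkman.

\begin{teo}\label{main}
For a commutative ring $R$ the following are equivalent.
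\begin{itemize}
\item[(i)] $R$ is an inertial coefficient ring.
\item[(ii)] $R$ has the idempotent lifting property.
\item[(iii)] $(R/\fp,J(R/\fp))$ is a Hensel pair for every $\fp\in\Spec(R)$.
\item[(iv)] $\Max(D)$ is connected for every finite algebra $D$ which is a domain.
\end{itemize}
Suppose that these conditions hold, and let $A$ be a finite algebra with $A/J(A)$ separable. Then every separable subalgebra of $A$ lies in an inertial subalgebra, and any two inertial subalgebras of $A$ are conjugate by an element of $1+J(A)$.
\end{teo}
\p The main theorem of \cite{K} states that idempotents lift modulo the Jacobson radical in every finite algebra over an inertial coefficient ring. This is (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(i), let $A$ be a finite algebra with $A/J(A)$ separable, and apply Theorem~\ref{malcev}(i) with $N=J(A)$ to the subalgebra $A/J(A)$ itself. Conditions (ii), (iii) and (iv) are equivalent by Proposition~\ref{criteria}. The last assertions follow from parts (ii) and (iii) of Theorem~\ref{malcev}, since a conjugate of an inertial subalgebra is inertial. \cua

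\section{Two permanence properties of inertial coefficient rings}\label{appl}

A finite algebra over a quotient of $R$ is finite over $R$. So, by Theorem~\ref{main}(ii), quotients of inertial coefficient rings are inertial coefficient rings. We now go in the opposite direction.

\subsection{The passage from $R/\fa$ to $R$}

\begin{prop}\label{hens}
Let $(R,\fa)$ be a Hensel pair. If $R/\fa$ is an inertial coefficient ring, then so is $R$.
\end{prop}
\p Let $D=R/\fp$ with $\fp$ prime. By (H1), $(D,\fa D)$ is a Hensel pair. In particular $\fa D\subseteq J(D)$, and $J(D/\fa D)=J(D)/\fa D$. Since $D/\fa D$ is finite over $R/\fa$, the pair $(D/\fa D,J(D)/\fa D)$ is Hensel by Theorem~\ref{main} and Proposition~\ref{criteria}. Thus $(D,J(D))$ is Hensel by (H2), and Theorem~\ref{main}(iii) applies. \cua

\begin{exe}
If $R$ is a Hilbert ring, then $J(R/\fp)=0$ for all primes $\fp$, so condition (iii) of Theorem~\ref{main} holds trivially. Hence $R$ is an inertial coefficient ring whenever $(R,\fa)$ is a Hensel pair and $R/\fa$ is a Hilbert ring. Proposition~\ref{hens} also shows that $R[[X]]$ is an inertial coefficient ring whenever $R$ is one. Neither statement needs a chain condition.
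\end{exe}

\subsection{The passage from $R$ to $R[X]$}

We shall use the elementary fact that a nonzero element $x$ of a field which is an $R$-algebra is integral over $R$ if and only if $x^{-1}$ is a unit of $R[x^{-1}]$.

\begin{lema}\label{integral}
Let $R$ be a Noetherian inertial coefficient ring, and let the domain $D$ be a quotient of $R[X]$. If $J(D)\neq0$, then $D$ is finite over $R$.
\end{lema}
\p Suppose not. Since $R[X]$ is Noetherian, we may choose a counterexample $D$ such that no proper quotient of $D$ is a counterexample. Replacing $R$ by its image, we assume that $R\subseteq D=R[x]$. The element $x$ is not integral over $R$, so $y=x^{-1}$ is a non-unit of $D'=R[y]$. Note that $D[1/x]=D'[1/y]$. Fix $0\neq f\in J(D)$, and choose $k$ such that $g=y^kf\in D'$.

\begin{claim}\label{height}
Every prime of $D'$ which contains $y$ has height one.
\end{claim}

Suppose that a prime $\fp$ containing $y$ has height at least two. By the principal ideal theorem, the finitely many primes minimal over $gy$ have height one. So there is $z\in\fp$ outside all of them, and $z\ne0$. Let $\fq\subseteq\fp$ be a prime minimal over $z$. It has height one, and hence $gy\notin\fq$.

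The map from $D'$ to the field of fractions of $D'/\fq$ therefore extends to $D'[1/y]$. Let $\bar D$ be the image of $D$ under this extension. It is a proper quotient of $D$, since for large $m$ the kernel contains the nonzero element $x^mz\in D$. The image of $f$ is a nonzero element of $J(\bar D)$. Finally, $y$ is a non-unit of $D'/\fq$, because $y\in\fp$, so the image of $x$ is not integral over $R$. This contradicts the choice of $D$ and proves the claim.

\medskip

Let $V$ be the closure of $\Spec(D)$ in $\mathbb P^1_R$, with its reduced structure. It is an integral scheme covered by the open sets $\Spec(D)$ and $\Spec(D')$. Let $\gamma$ be its generic point. The closed set $\Sigma=V\setminus\Spec(D)$ consists of the primes of $D'$ containing $y$, and it is not empty. By Claim~\ref{height},
\begin{equation}\label{special}
\text{a point of $\Sigma$ is a specialization only of itself and of $\gamma$.}
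\end{equation}

A fiber of $V\to\Spec(R)$ is a closed subset of a projective line over a field. If it is infinite, then it is the whole line. In that case its generic point specializes to its point at infinity, which lies in $\Sigma$. By \eqref{special} this generic point is $\gamma$. But then $x$ is transcendental over the domain $R$, and $J(D)=0$, which is false. So the proper morphism $V\to\Spec(R)$ has finite fibers, and it is therefore finite. Thus $V=\Spec(D'')$ for a domain $D''$ which is finite over $R$.

Let $W$ be the set of primes of $D$ containing $f$. It is a nonempty closed subset of $\Spec(D)$ with finitely many irreducible components, and $\gamma\notin W$. By \eqref{special} its closure in $V$ does not meet $\Sigma$, so $W$ is closed in $V$. A closed point of $V$ outside $\Sigma$ is a maximal ideal of $D$, and it belongs to $W$ because $f\in J(D)$. Hence $\Max(D'')$ is covered by the disjoint closed sets $W$ and $\Sigma$. It meets both, since they are nonempty. This contradicts Theorem~\ref{main}(iv). \cua

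\begin{teo}\label{poly}
Every commutative algebra of finite type over a Noetherian inertial coefficient ring $R$ is an inertial coefficient ring.
\end{teo}
\p By induction on the number of generators and passage to quotients, it is enough to treat $R[X]$. Let the domain $D$ be a quotient of $R[X]$. If $J(D)=0$, then $(D,J(D))$ is trivially a Hensel pair. Otherwise $D$ is finite over $R$ by Lemma~\ref{integral}, and $(D,J(D))$ is a Hensel pair by Proposition~\ref{criteria}. So $R[X]$ satisfies condition (iii) of Theorem~\ref{main}. \cua

\begin{exe}
The theorems of Wedderburn and Malcev hold for finite algebras over $\Z_p[X_1,\dots,X_n]$ and over $k[[T_1,\dots,T_m]][X_1,\dots,X_n]$, where $k$ is a field. For $m,n\geq1$ these rings are neither semilocal nor Hilbert, and they form a Hensel pair with no nonzero ideal.
\end{exe}

\end{document}
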